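\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\Sm}{\mathcal S}
\newcommand{\as}[1]{\langle #1\rangle}

\begin{document}

\title[The $\pi$-flux phase away from half filling]{The $\pi$-flux phase away from half filling in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the flux phase problem on $\Z^d$, $d\ge3$, for an open interval of densities around one half. Among all magnetic fields, flux $\pi$ through every plaquette minimizes the energy per site of free fermions. Thus Lieb's optimizer survives doping at zero temperature, although reflection positivity is lost and a Fermi surface appears. The proof has two sides. At the Fermi surface we bound the possible gain of energy by the mean square of the field, with no regularity assumption. For the Dirac sea we show that the cost exceeds this gain. As applications, we obtain eigenvalue sum inequalities on boxes and the optimality of flux $\pi$ at all temperatures.
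\end{abstract}
\maketitle

\section{Introduction}

The Feynman-Kac-It\^o formula of G\"uneysu, Keller and Schmidt \cite{GKS} shows that a magnetic field on a graph can only raise the bottom of the spectrum and lower the trace of the semigroup. For fermions the relevant quantity is the sum of the lowest $N$ eigenvalues, and a field may well lower it. The \emph{flux phase problem} asks which field makes this sum smallest.\medskip

For the square lattice, Hasegawa, Lederer, Rice and Wiegmann \cite{HLRW} proposed that the optimal flux per plaquette is $2\pi$ times the density. The mathematical study began with Lieb and Loss \cite{LL}. Lieb \cite{Li} then proved that at density $1/2$ the optimal flux is $\pi$ in every dimension $d\ge2$, see also \cite{MN}. Quantitative versions in the plane are due to Goller and Porta \cite{GP} for real phases and to Zhang \cite{Zh} for general ones. The latter paper also settles the planar problem at the densities $1/3$, $1/4$ and $1/5$, where the optimizer has a spectral gap, by computer-assisted methods. In three dimensions uniform fields have been studied in the physics literature, see e.g.\ \cite{LN}. To our knowledge, the optimal field for $d\ge3$ has not been determined at any nontrivial density other than $1/2$.\medskip

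Our main result, Theorem~\ref{main}, determines it on an interval. For $d\ge3$ the optimal flux does not follow the density. It stays exactly $\pi$, and every deviation costs energy proportional to its mean square.\medskip

There are two obstacles. First, reflection positivity needs particle-hole symmetry, which is lost at chemical potential $\mu\ne0$. Secondly, the doped system has a Fermi surface, where a field of arbitrarily small strength $b$ creates Landau levels or opens gaps. A bound $b^2\log(1/b)$ for the resulting gain would be useless, however small its constant. Theorem~\ref{t:fermi} gives a bound without the logarithm. For $d=3$ this is still not enough, since the gain is of order $b^2$ uniformly in $\mu$. We show that only the large scale part of the field can gain that much, and that this part meets an unbounded stiffness of the Dirac sea. This is a non-perturbative form of the logarithmic vacuum polarization of quantum electrodynamics.\medskip

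The estimate at the Fermi surface is related to semiclassics with self-generated fields \cite{EFS,Iv}. Its proof draws on gauge invariant perturbation theory \cite{Ne}, commutator sum rules \cite{HS} and Morawetz estimates \cite{PV}. The curvature of the Fermi surface enters for the same reason as in \cite{FLLS}.\medskip

Section~\ref{sett} contains the setting and a determinant inequality. In Section~\ref{calc} we develop a symbolic calculus for rough fields. Section~\ref{haup} states and proves the main result, and Section~\ref{anwen} gives the applications. The facts we quote on negative definite functions are in the appendix.

\section{Magnetic Laplacians on the cubic lattice}\label{sett}

Throughout, $d\ge3$, $\as n=(1+|n|^2)^{1/2}$, and $\int\cdot\,dp$ is the normalized integral over the torus $[-\pi,\pi]^d$.

\subsection{Fluxes and energies}
A \emph{magnetic potential} is a real antisymmetric function $\theta$ on pairs of neighbors in $\Z^d$. The magnetic Laplacian is $2d-K_\theta$, where
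$$K_\theta f(x)=\sum_{y\sim x}e^{i\theta(x,y)}f(y).$$
Since $\Z^d$ is bipartite, $K_\theta$ is unitarily equivalent to $-K_\theta$, and we work with $K_\theta$. Let $\Phi_{ij}(x)$ be the sum of $\theta$ around the plaquette at $x$ spanned by $e_i,e_j$. The potential $\theta_\pi$ with $e^{i\theta_\pi(x,x+e_j)}=(-1)^{x_1+\dots+x_{j-1}}$ has flux $\pi$ through all plaquettes.

Unless stated otherwise, $\theta$ is periodic with an arbitrary period, on which no constant depends. We write $\operatorname{av}$ for the mean over $\Z^d$ and $\tau$ for the trace per site. Put
$$\Omega_\mu(\theta)=-\tau\,(K_\theta-\mu)_-,\qquad b^2=b(\theta)^2=2\sum_{i<j}\operatorname{av}(1+\cos\Phi_{ij}).$$
By the symmetry of the spectrum,
\begin{equation}\label{max}
2\Omega_\mu(\theta)=-\mu-\tau\max(|K_\theta|,|\mu|).
\end{equation}

\subsection{The Dirac form}
Let $\vartheta=\theta-\theta_\pi$ and let $\gamma_1,\dots,\gamma_d$ be anticommuting Hermitian unitaries on a finite dimensional space $\mathsf S$. On $\ell^2(\Z^d;\C^2\otimes\mathsf S)$ define
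$$U_jf(x)=\operatorname{diag}\big(e^{i\vartheta(x,x-e_j)},e^{-i\vartheta(x,x-e_j)}\big)f(x-e_j),\qquad D=\sum_j\gamma_j(U_j+U_j^*).$$
The usual conjugation by $\gamma_1^{x_1}\cdots\gamma_d^{x_d}$ turns $D$ into copies of $K_\theta\oplus\overline{K_\theta}$. Normalizing $\tau(1)=1$, we get $\tau f(D)=\tau f(K_\theta)$. For $\vartheta=0$ we write $D_0$. It has the symbol $\hat D=2\sum\gamma_j\cos p_j$, and $\hat D^2=4\sum\cos^2p_j$.

The bounded operators with a given period form a finite von Neumann algebra with norms $\|T\|_p=(\tau|T|^p)^{1/p}$ and $\|T\|_\infty=\|T\|$. A \emph{word} is a product of the $U_j^{\pm1}$. Words with different displacements are orthogonal in $L^2(\tau)$. Thanks to the factor $\C^2$, a closed word $X$ has a real trace, so
\begin{equation}\label{real}
1-\tau X=\tfrac12\|X-1\|_2^2.
\end{equation}
The strength of the field at scale $\ell\in\mathbb N$ is measured by
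$$b_\ell^2=\ell^{-4}\sum_{i<j}\|[U_i^\ell,U_j^\ell]\|_2^2.$$
Then $b_1=b$, and $b_{k\ell}\le b_\ell$ by the triangle inequality.

\subsection{A determinant inequality}
For $m>0$ let
$$\DD(m)=\tau\log(D_0^2+m^2)-\tau\log(D^2+m^2).$$
The next lemma is a version of known inequalities \cite{BFS,Li}. We include a short proof.

\begin{lemma}\label{l:det} One has $\DD(m)\ge0$.
\end{lemma}
\begin{proof}
Restrict $K_\theta$ to a box and gauge away $\theta$ in the first direction. The restriction $K$ is then block tridiagonal, with Hermitian $N\times N$ diagonal blocks $K_x$ and identities next to them. Hence $\det(K+im)$ is an $N\times N$ minor of the product of the transfer matrices $\left(\begin{smallmatrix}K_x+im&-1\\1&0\end{smallmatrix}\right)$. It is bounded by the product of the norms of their $N$-th exterior powers.

An eigenvalue $s$ of $K_x$ contributes singular values $\sigma^{\pm1}$ with $\sigma>1$ and $\sigma^2+\sigma^{-2}=s^2+m^2+2$. Moreover, $\log\sigma^2$ is the mean of $\log(s^2+m^2+4\cos^2p_1)$. Therefore,
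$$\log\det(K^2+m^2)\le\sum_x\int_{-\pi}^{\pi}\log\det(K_x^2+m^2+4\cos^2p_1)\,\frac{dp_1}{2\pi}.$$
Repeat this in the other directions and let the box grow.
\end{proof}

\section{A symbolic calculus for rough fields}\label{calc}

Let $0<\mu\le1$ and $\ell\le1/\mu$. All objects in this section and in Section~\ref{s:fermi} are families depending on $(\theta,\ell,\mu)$, and \emph{constants are independent of these parameters}. Set
$$\lambda(p)=(\hat D^2+\mu^2)^{1/2},\qquad\kappa^2=\int\lambda^{-4}dp,\qquad \eps=\kappa b_\ell+\ell^2b.$$
We have $\int\lambda^{-2}dp\le C$. Furthermore, $\mu\kappa^2\le C$, and $\mu\kappa^2\to0$ as $\mu\to0$ if $d\ge4$.

\subsection{Averaged translations}
For $n\in\Z^d$ let $U^n=U_1^{n_1}\cdots U_d^{n_d}$ and
$$W_n=\ell^{-d}\sum_{s\in\{0,\dots,\ell-1\}^d}U^{n-\ell k}U^{\ell k},\qquad k=\lfloor(n+s)/\ell\rfloor.$$
Note that $W_0=1$. The averaging is what makes $b_\ell$ appear below in place of $b$.

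\begin{lemma}\label{l:words}
For $e=\pm e_j$ one has $\|U^eW_n-W_{n+e}\|_2\le C(|n|b_\ell+\ell b)$. Consequently, a word $X$ of length $l$ and displacement $n$ satisfies $\|X-W_n\|_2\le Cl(lb_\ell+\ell b)$.
\end{lemma}
\begin{proof}
For a fraction $1-1/\ell$ of all $s$, the vector $k$ is the same for $n$ and $n+e$. The two words then differ by $C\ell$ transpositions of letters, each costing at most $b$. For the other $s$ they differ by $C\ell^2$ such transpositions and by $C|k|$ transpositions of blocks $U_i^{\pm\ell}$, each costing at most $\ell^2b_\ell$. Averaging gives the first claim, and telescoping gives the second.
\end{proof}

Put $\beta=\mu^{-2}b_\ell+\mu^{-1}\ell b$, so that $\mu^2\kappa\beta\le C\eps$. For words of length at most $r/\mu$, $r\ge1$, we obtain
\begin{equation}\label{words}
\|X-W_n\|_2\le Cr^2\beta,\qquad\text{and}\quad|\tau X-1|\le Cr^4\beta^2\ \text{ if }n=0.
\end{equation}

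\subsection{Symbols}
Let $S^k$ consist of the matrix valued functions with $|\nabla^\alpha f|\le C_\alpha\mu^k\lambda^{-k-|\alpha|}$. Write $f=\sum\hat f(n)e^{inp}$ and $w(n)=1+\mu|n|$. A dyadic decomposition in $\lambda$ and Plancherel's theorem give, for every $N$,
\begin{equation}\label{four}
\|w^N\hat f\|_{\ell^1}\le C_N\quad(f\in S^1),\qquad\|w^N\hat f\|_{\ell^2}\le C_N\mu^2\kappa\quad(f\in S^2).
\end{equation}
Let $\Sigma$ be the algebra of scalar functions in $\C+S^2$ that are $\pi$-periodic in each variable. Let $|f|$ be its natural norm involving derivatives up to order $d+5$. Define
$$\Op(f)=\sum_n\hat f(n)W_n,\qquad\partial_jT=i\mu[x_j,T],\qquad\|T\|_{p,N}=\sum_{|\alpha|\le N}\|\partial^\alpha T\|_p.$$
Then $\tau\Op(f)=\int f\,dp$ for scalar $f$, $\partial_j\Op(f)=\Op(\mu\nabla_jf)$, and $\tau(\partial_jT)=0$.

\begin{definition}
We write $V\in\Sm$ if $\|V\|_{\infty,N}\le C_N$ and $\|V\|_{2,N}\le C_N\eps$ for all $N$. We write $V\in\Sm_0$ if, in addition, $|\tau(\partial^\alpha V\cdot\Op(f))|\le C_\alpha|f|\eps^2$ for all $\alpha$ and all $f\in\Sigma$. An operator $T$ has the \emph{symbol} $f\in\Sigma$ if $T-\Op(f)\in\Sm$, and the \emph{strict symbol} $f$ if $T-\Op(f)\in\Sm_0$.
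\end{definition}

\begin{lemma}\label{l:calc}
Symbols and strict symbols are multiplicative, and $\partial_j$ acts on them as $\mu\nabla_j$. If $T$ has the symbol $f$, then $T^*$ has the symbol $\bar f$. In particular, the commutator of two operators with symbols lies in $\Sm$, and it lies in $\Sm_0$ if the symbols are strict.
\end{lemma}
\begin{proof}
By \eqref{four}, all derivatives of $\Op(f)$ are bounded. Orthogonality, \eqref{words} and Young's inequality give for $f\in S^2$, $g\in S^1$
\begin{equation}\label{prod}
\|\Op(f)\Op(g)-\Op(fg)\|_{2,N}\le C\beta\|w^{N+2}\hat f\|_{\ell^2}\|w^{N+2}\hat g\|_{\ell^1}\le C\eps.
\end{equation}
Adjoints are treated in the same way. For $f_1,f_2\in\Sigma\cap S^2$ and $f\in\Sigma$, the second part of \eqref{words} gives
$$\Big|\tau\big(\Op(f_1)\Op(f_2)\Op(f)\big)-\int f_1f_2f\Big|\le C\beta^2\|w^4\hat f_1\|_{\ell^2}\|w^4\hat f_2\|_{\ell^2}\|w^4\hat f\|_{\ell^1}\le C|f_1||f_2||f|\eps^2.$$
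This includes the case of two factors, so $\Op(f_1)\Op(f_2)-\Op(f_1f_2)\in\Sm_0$. Finally, $\Sm\cdot\Sm\subseteq\Sm_0$, and by \eqref{prod} the class $\Sm_0$ is stable under multiplication by $\Op(\Sigma)$.
\end{proof}

\subsection{The resolvent}
The Fermi level $|D|=\mu$ is the level zero of
$$h=\mu^2(D^2+\mu^2)^{-1}-\tfrac12.$$

\begin{prop}\label{p:res} The operator $h$ has the strict symbol $h_0=\mu^2\lambda^{-2}-\frac12$.
\end{prop}
\begin{proof}
Let $R=(D\mp i\mu)^{-1}$ and $r=(\hat D\mp i\mu)^{-1}$, so that $\mu r\in S^1$. As $h+\frac12$ is a linear combination of the two operators $\mu R$, it suffices to show $\mu R-\Op(\mu r)\in\Sm_0$. All derivatives of $\mu R$ are bounded. Moreover,
$$\Op(\mu r)-\mu R=\mu RE,\qquad E=\sum_{j,\;e=\pm e_j}\sum_n\gamma_j\hat r(n)(U^eW_n-W_{n+e}).$$
Lemma~\ref{l:words} gives $\|E\|_{2,N}\le C(\kappa b_\ell+\ell b)$. Hence $\mu RE\in\Sm$.

It remains to bound $\tau(\partial^\alpha(\mu RE)\Op(f))$. Derivatives only replace $\mu r$ by other elements of $S^1$ and multiply the coefficients of $E$ by factors $O(w^{|\alpha|})$. So we may take $\alpha=0$. With $u=\mu fr\in S^1$, the first part and \eqref{prod} show that the trace equals $\tau(\Op(u)E)+O(\eps^2)$.

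The $\ell^2$ norms of $\hat u$, $|n|\hat u$ and $|n|^2\hat u$ are $O(\mu)$, $O(\mu\kappa)$ and $O(\kappa)$. Also $\|W_n-W_{-n}^*\|_2\le C(|n|^2b_\ell+|n|\ell b+\ell^2b)$. Thus, we can replace $\Op(u)$ by $\sum\hat u(n)W_{-n}^*$ with another error $O(\eps^2)$.

Each word in $W_n$ differs from $U^n$ by at most $C\ell^2\as n$ transpositions. Therefore \eqref{real} yields $|\tau(W_{n+e}^*(U^eW_n-W_{n+e}))|\le C\ell^4\as n^2b^2$. What is left of the trace is at most
$$C\ell^4b^2\|\as n\hat u\|_{\ell^2}\|\as n\hat r\|_{\ell^2}\le C\ell^4b^2\mu\kappa^2\le C\eps^2.\qedhere$$
\end{proof}

\begin{coro}\label{c:smooth}
There is $N_1=N_1(d)$ such that, for $g\in C^{N_1}[-\frac12,\frac12]$ and $T$ with strict symbol $f$,
$$\|g(h)-\Op(g(h_0))\|_2\le C\|g\|_{C^{N_1}}\eps,\qquad\Big|\tau(Tg(h))-\int fg(h_0)\Big|\le C\|g\|_{C^{N_1}}\eps^2.$$
In particular, taking $\mu=\ell=1$,
\begin{equation}\label{smooth}
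|\tau F(D^2)-\tau F(D_0^2)|\le C\|F\|_{C^{N_1}[0,4d^2]}\,b^2.
\end{equation}
\end{coro}
\begin{proof}
The operators $V_s=h\Op(e^{ish_0})-\Op(h_0e^{ish_0})$ lie in $\Sm_0$, with bounds that are polynomial in $s$. We have
$$e^{ith}-\Op(e^{ith_0})=i\int_0^te^{i(t-s)h}V_s\,ds.$$
This proves the first estimate for $g=e^{it\cdot}$. Inserting it under the integral proves the second. The constants grow like a power of $\as t$ that depends only on $d$, so Fourier inversion finishes the proof.
\end{proof}

\subsection{Cells}
Divide $\Z^d$ into cubic \emph{cells} of side $\lceil1/\mu\rceil$, and take the period to be a multiple of this number. Write $T=\sum_{k\in\Z^d}T_k$, where $T_k$ moves the cell index by $k$. Then $|T_k|$ and $|T_k^*|$ are \emph{cell diagonal}, that is, they leave each cell invariant. Since $\mu x$ is a multiple of the cell index plus a bounded periodic function,
\begin{equation}\label{cells}
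\|T_k\|_p\le C_N\as k^{-N}\|T\|_{p,N},\qquad\|T_k\|_{p,N}\le C_N\as k^N\|T_k\|_p.
\end{equation}

\section{The flux phase theorem}\label{haup}

\subsection{Statement}

\begin{thm}\label{main}\emph{(Flux phase away from half filling)}
Let $d\ge3$. There are $\mu_0,c>0$, depending only on $d$, such that for all $|\mu|\le\mu_0$ and all periodic magnetic potentials $\theta$,
$$\Omega_\mu(\theta)\ge\Omega_\mu(\theta_\pi)+c\sum_{i<j}\operatorname{av}(1+\cos\Phi_{ij}).$$
In particular, the minimizers are exactly the potentials with flux $\pi$ through every plaquette.
\end{thm}

The proof consists of three parts.
\begin{itemize}
\item[] \emph{Part 1:} The gain at the Fermi surface is $O(\mu\eps^2)$, Theorem~\ref{t:fermi}.
\item[] \emph{Part 2:} The cost in the Dirac sea is at least $cb^2$. For $d=3$ it also exceeds any given multiple of $b_\ell^2$, if $\ell$ is chosen suitably, Theorem~\ref{t:sea}.
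\item[] \emph{Part 3:} We compare the two, choosing first $\ell$ and then $\mu$.
\end{itemize}

\begin{remark}
(a) The competing fields need not be uniform, small or slowly varying. Periodicity is removed in Section~\ref{anwen}.

(b) For $d=3$, Part~2 uses compactness, so we get no numerical value for $\mu_0$. The theorem says nothing about $d=2$, where \cite{HLRW} predicts that its conclusion fails.
\end{remark}

\subsection{Proof of the estimate at the Fermi surface}\label{s:fermi}
In this subsection $\mu\le\mu_1$, with $\mu_1$ small. The integers $N$ and $M$ are large. All three depend only on $d$.

\begin{thm}\label{t:fermi}
Let $g$ be continuous on $[-\frac12,\frac12]$ and smooth on $[-\frac12,0]$ and on $[0,\frac12]$. Then
$$\Big|\tau g(h)-\int g(h_0)\,dp\Big|\le C\eps^2.$$
\end{thm}

We begin with an integration by parts. Put $v_j=\partial_jh$. Since $h_0^2+|\mu\nabla h_0|^2\ge c$, there are $y_0,\dots,y_d\in\Sigma$ with $y_0h_0+\sum_{j\ge1}y_j\mu\nabla_jh_0=1$. Thus $V=1-\Op(y_0)h-\sum\Op(y_j)v_j$ lies in $\Sm_0$. The operators $Y_j=(1+V)\Op(y_j)$ have the strict symbols $y_j$, and
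$$1=Y_0h+\sum_{j\ge1}Y_jv_j+V^2.$$
For continuous $f=F'$ it follows that
\begin{equation}\label{ibp}
\tau(Tf(h))=\tau(TY_0\,hf(h))-\sum_j\tau\big(\partial_j(TY_j)F(h)\big)-\sum_j\tau(TY_j\EE_j)+O(\|T\|\|f\|_\infty\eps^2),
\end{equation}
where $\EE_j=\partial_j(F(h))-v_jf(h)$.

Left and right multiplication by $h$ are commuting self-adjoint operators $s,t$ on $L^2(\tau)$. In terms of their joint functional calculus,
\begin{equation}\label{doi}
[h,T]=(s-t)T,\qquad\EE_j=\Big(\frac{F(s)-F(t)}{s-t}-f(t)\Big)v_j.
\end{equation}

The first lemma is a Morawetz estimate. It says that states near the Fermi level can concentrate only where the field is strong.

\begin{lemma}\label{l:mor}
There is a cell diagonal $\Gamma\ge0$ with $\|\Gamma\|_2\le C\eps$ such that, for every ball $B$ of radius $r/\mu$, $r\ge1$, and every vector $\psi$,
$$\|1_B\psi\|^2\le Cr\big(\|h\psi\|\|\psi\|+\as{\psi,\Gamma\psi}\big).$$
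\end{lemma}
\begin{proof}
We may assume that $r$ is large. Let $z$ be the center of $B$ and $X=\mu(x-z)/r$. Put
$$\Psi=\as X-\as X^{1/2},\qquad a_j=\partial\Psi/\partial X_j,\qquad u=\as X^{-3/4}.$$
The $a_j$ are bounded. The Hessian $(\Psi_{ij})$ is $O(\as X^{-1})$ and at least $u^2/4$, and the third derivatives are $O(\as X^{-2})$.

For $S\in\Sm$ let $\Gamma_S=\sum_k(|S_k|+|S_k^*|)$, so $\|\Gamma_S\|_2\le C\eps$ by \eqref{cells}. If $\bar a$ is constant on cells, the polar decomposition gives $|\as{\bar a\psi,S\psi}|\le\|\bar a\|_\infty\as{\psi,\Gamma_S\psi}$. Each $a_j$ differs from such a function by $O(u/r)$. Let $\Gamma$ be the sum of $\Gamma_S+\Gamma_{S^*S}+\Gamma_{SS^*}$ over the finitely many $S\in\Sm$ that occur below. They do not depend on $B$. Then $\|S\psi\|^2$, $\|S^*\psi\|^2$, $\as{\psi,a_jS\psi}$ and $\as{\psi,Sa_j\psi}$ are all $O(\mathcal R)$, where
$$\mathcal R=\as{\psi,\Gamma\psi}+r^{-2}\|u\psi\|^2.$$

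Let $h_1=\operatorname{Re}\Op(h_0)$, $A_j=\partial_jh_1$ and $S=h-h_1\in\Sm$. We have
$$[a_jA_j,h]=[a_j,h_1]A_j+a_j[A_j,h]+[a_j,SA_j]-S[a_j,A_j].$$
By \eqref{four}, Taylor's formula and Schur's test, $\|[a_j,A_j]\psi\|\le Cr^{-1}\|u\psi\|$. So the last three terms have expectation $O(\mathcal R)$. In the same way,
$$\sum_j\as{\psi,i[a_j,h_1]A_j\psi}=\frac1r\sum_{i,j}\as{A_i\psi,\Psi_{ij}A_j\psi}+O(r^{-2}\|u\psi\|^2).$$
Hence $\sum\|uA_j\psi\|^2\le Cr(\|h\psi\|\|\psi\|+\mathcal R)$.

Finally, $1-\Op(y_0)h-\sum\Op(y_j)A_j\in\Sm$, and $u\Op(y_j)u^{-1}$ is bounded. Therefore,
$$\|u\psi\|^2\le Cr\big(\|h\psi\|\|\psi\|+\as{\psi,\Gamma\psi}\big)+Cr^{-1}\|u\psi\|^2.$$
The last term can be absorbed.
\end{proof}

From now on $\om$ runs through powers of two. Let $P=P_\om=1_{[-\om,\om]}(h)$. Let $Q=Q_\om\le P$ be the spectral projection of $P\Gamma P$, acting on the range of $P$, for the interval $[0,\om]$. Put $t_\om=\tau(P-Q)$.

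\begin{lemma}\label{l:good}
One has $\sum_\om\om t_\om\le C\eps^2$. Moreover, for all $T$,
$$\|QTQ\|_1\le C\om\|T\|_{1,N},\qquad\|QT\|_2^2+\|TQ\|_2^2\le C\om\|T\|_2\|T\|_{2,1}.$$
\end{lemma}
\begin{proof}
For dyadic $\om'\ge\om$ let $\Pi=1_{(\om',2\om']}(P\Gamma P)$. By Lemma~\ref{l:mor}, $\tau(A\Pi)\le C\om'\tau A$ for cell diagonal $A\ge0$. With $\Gamma'=\Gamma1_{(\om'/2,\infty)}(\Gamma)$ we get
$$\om'\tau\Pi\le\tau(\Gamma\Pi)\le\tfrac12\om'\tau\Pi+C\om'\tau\Gamma'.$$
Thus $\tau\Pi\le C\tau\Gamma'$, and $\sum_\om\om t_\om\le C\sum_{\om'}\om'\tau\Gamma'\le C\tau\Gamma^2$.

Likewise $\tau(AQ)\le C\om\tau A$. Hence $\|QT_kQ\|_1^2\le\tau(Q|T_k^*|)\tau(Q|T_k|)\le C\om^2\|T_k\|_1^2$, and we sum over $k$.

If the kernel of $T$ vanishes for $\mu|x-y|>r$, then Lemma~\ref{l:mor}, applied to each column, gives $\|QT\|_2^2\le Cr\om\|T\|_2^2$. Decomposing a general kernel dyadically in $\mu|x-y|\ge r$, we find
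$$\|QT\|_2\le C\om^{1/2}\big(r^{1/2}\|T\|_2+r^{-1/2}\|T\|_{2,1}\big).$$
Take $r=\|T\|_{2,1}/\|T\|_2$.
\end{proof}

The third lemma uses the curvature of the Fermi surface. For $\delta\le1/10$ let $\Sigma_\delta$ consist of the $f\in\Sigma$ that are supported in $\{|h_0|\le\delta\}$ and satisfy $|(\mu\nabla)^\alpha f|\le C_\alpha\delta^{-|\alpha|}$.

\begin{lemma}\label{l:curv}
Let $Y$ have a symbol $y$, let $f_1,f_2\in\Sigma_\delta$, and assume $\|G\|_{2,N}\le C\eps$, $\|G\|_{\infty,N}\le C\om$. Then
$$\|\Op(f_1)[Y,G]\Op(f_2)\|_2\le C(\delta^{3/4}+\om\delta^{-M})\eps.$$
\end{lemma}
\begin{proof}
\emph{Step 1. No field.} We first show that, uniformly in $q$,
\begin{equation}\label{meas}
\mu^{-d}\int\big|f_1(p)f_2(p-q)\big(y(p)-y(p-q)\big)\big|^2dp\le C\delta^{3/2}.
\end{equation}
By $\pi$-periodicity we may take $p=(\frac\pi2,\dots,\frac\pi2)+\mu\xi$ and $q=\mu\eta$ with $\xi,\eta$ bounded. Let $E(\xi)=4\mu^{-2}\sum\sin^2(\mu\xi_j)$ and $\varphi(\xi)=(E(\xi)-E(\xi-\eta))/|\eta|$. On the support of the integrand, $|E-1|\le C\delta$ and $|\varphi|\le C\delta/|\eta|$.

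As $\mu\to0$, these functions converge with all derivatives to $4|\xi|^2$ and $8\xi\cdot\eta/|\eta|-4|\eta|$, uniformly in $\eta$. So $\varphi$ is uniformly Morse on the relevant level surfaces of $E$, and there $\{|\varphi|\le t\}$ has measure at most $Ct^{1/2}$. The left side of \eqref{meas} is thus at most $C\delta(\delta/|\eta|)^{1/2}|\eta|^2\le C\delta^{3/2}$.

Now let $X$ be a Hilbert-Schmidt operator with kernel $X(p,p-q)$ in momentum space. Then $\partial_j$ acts as $\mu\partial/\partial p_j$ at fixed $q$. Sobolev's inequality on cubes of side $\mu$ and \eqref{meas} give
\begin{equation}\label{free}
\|f_1[y,X]f_2\|_{HS}^2\le C\delta^{3/2}\sum_{|\alpha|\le d}\|\partial^\alpha X\|_{HS}^2,
\end{equation}
where $f_1,y,f_2$ act as Fourier multipliers.

\emph{Step 2. Local gauges.} For $z\in\Z^d$ let $g_z$ be multiplication by the unitary $U^{x-z}(x,z)$. For $R\ge1$ let $\zeta_z$ be the $\ell^2$-normalized multiple of $\as{\mu(x-z)/R}^{-d-2}$. Put $T^z=\zeta_zg_z^*Tg_z$. Then
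$$\operatorname{av}_z\|T^z\|_{HS}^2=\|T\|_2^2,\qquad(\partial_jT)^z=\partial_j(T^z).$$
The entries of $g_z^*W_ng_z$ are averages of entries of closed words. So \eqref{words} and \eqref{four} give for $f\in\Sigma_\delta$, with some $M'=M'(d)$,
$$\operatorname{av}_z\|\zeta_z(g_z^*\Op(f)g_z-f)\|_{HS}^2\le CR^4\delta^{-M'}\eps^2.$$
Moreover, $\|\zeta_zf\zeta_z^{-1}-f\|\le C\delta^{-M'}/R$ by Schur's test, and $\|\zeta_zG\zeta_z^{-1}\|\le C\om$ by \eqref{cells}. After enlarging $M'$, we conclude that $(\Op(f_1)G\Op(f_2))^z-f_1G^zf_2$ has root mean square Hilbert-Schmidt norm at most $C\delta^{-M'}(R^{-1}+R^2\om)\eps$.

By Lemma~\ref{l:calc}, the operator in the statement equals $\Op(f_1y)G\Op(f_2)-\Op(f_1)G\Op(yf_2)$ up to $O(\om\delta^{-M'}\eps)$ in $L^2(\tau)$. Apply the preceding estimate to both terms with $R=\delta^{-M'-1}$, and use \eqref{free} for $X=G^z$.
\end{proof}

We now remove the logarithm. The idea is to use at energy scale $\om$ only the part of $G$ with amplitude below $\om$.

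\begin{prop}\label{p:key}
If $Y$ has a symbol and $G\in\Sm$, then $|\tau([Y,G]\sgn h)|\le C\eps^2$.
\end{prop}
\begin{proof}
Let $\om_0$ be a small dyadic constant and $A_k=\as k^{N+d+2}|G_k|$. Multiplying $G$ by a constant, we may assume $A_k\le\om_0$ for all $k$. Define $G^\om=\sum_kG_k1_{[0,\om]}(A_k)$, so $G^{\om_0}=G$. By \eqref{cells},
$$\|G^\om\|_{\infty,N+1}\le C\om,\qquad\|G^\om\|_{2,N+1}\le C\eps,\qquad\sum_\om\om\|G^\om-G^{\om/2}\|_{1,N}\le C\eps^2.$$
Fix a smooth odd function $\sigma$ equal to $1$ on $[1,\infty)$, and put $\sigma_\om=\sigma(h/\om)$. The numbers $\tau([Y,G^\om](\sgn h-\sigma_\om))$ tend to zero with $\om$. Telescoping them gives
\begin{align*}
\tau([Y,G]\sgn h)=\tau(G[\sigma_{\om_0},Y])&+\sum_{\om\le\om_0}\tau\big([Y,G^\om-G^{\om/2}](\sgn h-\sigma_\om)\big)\\
&+\sum_{\om\le\om_0}\tau\big([Y,G^{\om/2}](\sigma_{\om/2}-\sigma_\om)\big).
\end{align*}
The first term is $O(\eps^2)$, since $\|[F(h),Y]\|_2\le\|F'\|_\infty\|[h,Y]\|_2$. For the first sum we use that $\sgn h-\sigma_\om$ lives on the range of $P$ and that $\|PTP\|_1\le\|QTQ\|_1+2\|T\|t_\om$. By Lemma~\ref{l:good} this sum is $O(\eps^2)$ too.

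For the second sum let $T=[Y,G^{\om/2}]$ and $f(h)=\sigma_{\om/2}-\sigma_\om$. It suffices to prove
\begin{equation}\label{goal}
|\tau(Tf(h))|\le C\om^c\eps^2+C\om t_\om\qquad\text{for some }c>0.
\end{equation}
As $f$ is odd, it has a primitive $F$ supported in $[-\om,\om]$. We apply \eqref{ibp}, whose remainder is $O(\om\eps^2)$. We also use that an operator $X$ with $(1-P)X(1-P)=0$ satisfies
\begin{equation}\label{split}
\|X-QX-(1-P)XQ\|_1\le2\|X\|t_\om.
\end{equation}

\emph{Step 1. The first two terms of \eqref{ibp}.} They are sums of terms
$$\tau([Y',G']Z\Theta(h))=\tau(G'[Z,Y']\Theta(h))+\tau(G'ZX),\qquad X=[\Theta(h),Y'].$$
Here $Y'$ and $Z$ have symbols, and $G'$ is $G^{\om/2}$ or one of its first derivatives. The function $\Theta$ is supported in $[-\om,\om]$, and $|\Theta'|\le C$. The first term on the right is $O(\om\eps^2)$. Since $\|X\|\le C\om$ and $\|X\|_2\le C\eps$, the second is $O(\om^{1/2}\eps^2+\om^2t_\om)$ by \eqref{split} and Lemma~\ref{l:good}.

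\emph{Step 2. The terms $\tau(Z\EE)$ with $Z=TY_j$ and $\EE=\EE_j$.} We have $\|Z\|\le C\om$, and $\|\EE\|\le C$ by Fourier inversion. By \eqref{split} we may replace $\EE$ by $Q\EE+(1-P)\EE Q$ at the cost $C\om t_\om$. We treat $Q\EE$. The other term is handled in the same way, with left and right exchanged.

Let $\delta=\om^{1/(2M+4)}$. Fix a smooth $\chi_1$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put $\chi=\chi_1(h/\delta)$ and $\chi_0=\chi_1(h_0/\delta)$. For $|s|\le\om$, the multiplier of $v_j$ in \eqref{doi} is at most $C|s-t|/(|t|+\om)$. Since $P[h,v_j](|h|+\om)^{-1}$ has norm at most $C$, Lemma~\ref{l:good} gives
$$\|P\EE\|_2\le C\om^{-1}\|Q[h,v_j]\|_2+Ct_\om^{1/2}\le C\om^{-1/2}\eps,\qquad\|P\EE(1-\chi)\|_2\le C\delta^{-1}\eps.$$
By Corollary~\ref{c:smooth}, $\chi Z\chi$ differs from $X=\Op(\chi_0)T\Op(y_j\chi_0)$ by $O(\om\delta^{-M}\eps)$ in $L^2(\tau)$. Lemma~\ref{l:curv} and the Leibniz rule give $\|X\|_2\le C\delta^{3/4}\eps$ and $\|X\|_{2,1}\le C\delta^{-1/4}\eps$. As $Q=\chi Q$, Lemma~\ref{l:good} yields
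$$\|\chi ZQ\|_2\le C\om^{1/2}\delta^{1/4}\eps,\qquad\|ZQ\|_2\le C\om^{1/2}\eps.$$
Consequently,
$$|\tau(ZQ\EE)|\le\|\chi ZQ\|_2\|P\EE\|_2+\|ZQ\|_2\|P\EE(1-\chi)\|_2\le C(\delta^{1/4}+\om^{1/2}\delta^{-1})\eps^2.$$
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fermi}]
Let $\varpi(s,t)=(\sgn s-\sgn t)(s-t)\ge0$. If $Z$ has a symbol, Proposition~\ref{p:key} gives
\begin{equation}\label{cross}
\|\varpi(s,t)^{1/2}Z\|_2^2=-\tau\big([Z^*,[h,Z]]\sgn h\big)\le C\eps^2.
\end{equation}
Let $g_k(x)=x_+^k$. Up to a function in $C^{N_1}$, $g$ is a finite linear combination of the $g_k$, $k\ge1$. So it suffices to prove the following.\smallskip

\emph{Claim: If $k\ge1$ and $T$ has the strict symbol $f$, then $\tau(Tg_k(h))=\int fg_k(h_0)+O(\eps^2)$.}\smallskip

For $k>N_1$ this is Corollary~\ref{c:smooth}. Assume it for $k+1$ and apply \eqref{ibp} to $g_k$. The first two terms equal $\tau(T'g_{k+1}(h))$, where $T'=TY_0-\frac1{k+1}\sum\partial_j(TY_j)$. By the hypothesis and an integration by parts in $p$, this is $\int fg_k(h_0)+O(\eps^2)$. It remains to bound $\tau(Z\EE_j)$ for $Z=TY_j$.

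If $f=0$, then $\|Z\|_2\le C\eps$ and $\|\EE_j\|_2\le C\|[h,v_j]\|_2\le C\eps$. This proves the claim for $f=0$. In general we write $\EE_j=\frac12[g_k(h),v_j]+\rho(s,t)v_j$, where
$$\rho(s,t)=\frac1{s-t}\int_t^sg_k-\frac{g_k(s)+g_k(t)}2.$$
The first part contributes $\frac12\tau([v_j,Z]g_k(h))$. This is $O(\eps^2)$ by the case $f=0$, since $[v_j,Z]\in\Sm_0$. For $k\ge2$ we have $|\rho|\le C(s-t)^2$, so the second part contributes at most $C\|[h,Z]\|_2\|[h,v_j]\|_2\le C\eps^2$. For $k=1$ we have $|\rho|\le\varpi$, and we use the Cauchy-Schwarz inequality and \eqref{cross}.
\end{proof}

\subsection{Proof of the estimate for the Dirac sea}

\begin{thm}\label{t:sea}
\emph{(a)} There is $m_1\ge1$ such that $\DD(m)\ge b^2m^{-4}$ for all $m\ge m_1$ and all periodic $\theta$.

\emph{(b)} Let $d=3$. For every $A>0$ there are $\ell\in\mathbb N$ and $m_0>0$ such that, for all periodic $\theta$,
$$\int_{m_0}^\infty\DD(m)\,dm\ge A\,b_\ell^2.$$
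\end{thm}
\begin{proof}
(a) Counting closed walks gives $\tau D^2=\tau D_0^2$ and $\tau D^4-\tau D_0^4=4b^2$. Expanding the logarithm and using \eqref{smooth}, we get $\DD(m)=2b^2m^{-4}+O(b^2m^{-6})$.\smallskip

(b) \emph{Step 1. Linearization.} Let $\mathcal Z$ be the group of finite integer $1$-cycles in $\Z^3$. It is generated by the plaquettes. Let $\mathcal N$ be the cone of translation invariant, real, negative definite functions on $\mathcal Z$ that vanish at $0$. It contains
$$\psi_\vartheta(z)=\operatorname{av}_x\big(1-\cos\vartheta(z+x)\big).$$

Every $\psi\in\mathcal N$ is a pointwise limit of positive linear combinations of such functions. Indeed, by Theorem~\ref{nd}(a), $e^{-t\psi}$ is the Fourier transform of a translation invariant random character of $\mathcal Z$. In a spanning tree gauge, a character is a magnetic potential. Restrict it to a box of side $n$ and repeat it periodically. Then $\mathbb E\psi_\vartheta\to1-e^{-t\psi}$ as $n\to\infty$. Now divide by $t$ and let $t\to0$.

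Let $\square_{ij}^\ell$ be the boundary of an $\ell\times\ell$ square in the $ij$-plane. Put $b_\ell(\psi)^2=2\ell^{-4}\sum_{i<j}\psi(\square^\ell_{ij})$, so that $b_\ell(\psi_\vartheta)=b_\ell$. For a polynomial $F$, the expansion in closed walks gives
$$\tau F(D^2)-\tau F(D_0^2)=\Lambda_F(\psi_\vartheta).$$
Here $\Lambda_F$ is a finite linear combination of point evaluations, invariant under the symmetries of the lattice. By \eqref{smooth} and the approximation above, $|\Lambda_F(\psi)|\le C\|F\|_{C^{N_1}}b_1(\psi)^2$ on $\mathcal N$. Thus $\Lambda_F$ extends to smooth $F$, as a functional on $\mathcal N$ that is additive, positively homogeneous and continuous under pointwise convergence. In particular $\DD_\psi(m)$ is defined for $\psi\in\mathcal N$, and it is nonnegative by Lemma~\ref{l:det}.

\emph{Step 2. Constant fields.} Let $a(z)=(a_{ij}(z))_{i<j}$ be the signed areas of the projections of $z$. Let $\mathsf M\ne0$ be a nonnegative quadratic form and $\psi_{\mathsf M}=\frac12\mathsf M(a)$. We claim that
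\begin{equation}\label{log}
\DD_{\psi_{\mathsf M}}(m)\ge c\,m^{-1}\operatorname{tr}\mathsf M\qquad(0<m\le1).
\end{equation}
By symmetry it suffices to consider $\psi=\frac12a_{12}^2$. This is the limit of $\phi^{-2}\psi_\vartheta$, where $\vartheta$ has constant flux $\phi=2\pi/n\to0$ in the $12$-plane. For such fields $D^2=H+J$, where
$$H=\sum_j(2+U_j^2+U_j^{-2}),\qquad J=\gamma_1\gamma_2[U_1+U_1^*,U_2+U_2^*].$$
Let $c_k=e^{-2t}I_k(2t)$, with the modified Bessel functions $I_k$. Up to a gauge, $H$ consists of magnetic Laplacians with flux $\pm4\phi$ on the cosets of $2\Z^3$. The Feynman-Kac-It\^o formula \cite{GKS} gives
$$\tau e^{-tH}=\mathbb E[\cos(4\phi\,a_{12});\,X_t=X_0]$$
for the walk $X$ on $\Z^3$ that jumps along each edge at rate one.

Condition on a closed walk with $n_1$ and $n_2$ steps in the first two directions. Let these have signs $\sigma_i,\sigma_j'$ and independent uniform times $ts_i,ts_j'$. Then $a_{12}=\sum\sigma_i\sigma'_j1_{s_i<s_j'}$. As the signs sum to zero, the indicator may be replaced by $1_{s_i<s_j'}-\frac12+s_i-s_j'$. These variables are orthogonal and have second moment $1/12$. So the conditional mean of $a_{12}^2$ is $n_1n_2/12$, cf.\ \cite{MiN}. It follows that
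$$\tau e^{-tH}=c_0^3-\tfrac83\phi^2t^2c_1^2c_0+o(\phi^2).$$

In the Duhamel expansion in $J$, the first order term has trace zero. To leading order, $J^2$ has the symbol $16\phi^2\sin^2p_1\sin^2p_2$. Hence the second order term is $2\phi^2t^2(c_0+c_1)^2c_0+o(\phi^2)$. Since $0\le c_1\le c_0$,
$$\Lambda_{e^{-t\cdot}}(\psi)=t^2c_0\big(2(c_0+c_1)^2-\tfrac83c_1^2\big)\ge2t^2c_0^3.$$
This is at least $ct^{1/2}$ for $t\ge1$. Now \eqref{log} follows from $\DD_\psi(m)=\int_0^\infty e^{-tm^2}\Lambda_{e^{-t\cdot}}(\psi)\,dt/t$.

\emph{Step 3. If $\psi\in\mathcal N$ and $\inf_\ell b_\ell(\psi)>0$, then $\psi-\psi_{\mathsf M}\in\mathcal N$ for some $\mathsf M\neq0$.} Write $\psi=q+\psi'$ as in Theorem~\ref{nd}(b), where $\psi'$ has the L\'evy measure $\nu$. By uniqueness, $q$ and $\nu$ are translation invariant.

Fix a plaquette $z_0$ in the $ij$-plane and let $\xi=|\chi(z_0)-1|$, so that $\int\xi^2d\nu<\infty$. Distinguish whether $|\chi-1|\le\delta$ holds on all plaquettes inside the square or not. This gives
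$$\ell^{-4}\psi'(\square^\ell_{ij})\le\int_{\xi\le\delta}\xi^2d\nu+2\ell^{-2}\nu(\xi>\delta).$$
Letting $\ell\to\infty$ and then $\delta\to0$, we see that $b_\ell(\psi')\to0$.

Next, $q(z)=\frac12\|\iota(z)\|^2$ for an additive map $\iota$ into a real Hilbert space, equivariant for an orthogonal action of $\Z^3$. Let $\Pi$ project onto the invariant vectors. Then $\Pi\iota(z)$ is a linear function of $a(z)$, so
$$q=\psi_{\mathsf M}+q',\qquad q'=\tfrac12\|(1-\Pi)\iota\|^2\in\mathcal N.$$
By the mean ergodic theorem, $\ell^{-2}(1-\Pi)\iota(\square^\ell_{ij})$ converges. The cycle $\square^\ell_{ij}$ differs from each of its unit translates by $O(\ell)$ plaquettes. So the limit is invariant under all of $\Z^3$, and hence zero. Thus $b_\ell(q')\to0$, which forces $\mathsf M\ne0$.

\emph{Step 4. Compactness.} Suppose that (b) fails for some $A$. Then for each $n$ there is a field with $\int_{1/n}^\infty\DD<Ab_{n!}^2$. The functions $\psi_\vartheta/b^2$ are pointwise bounded, so a subsequence converges to some $\psi\in\mathcal N$ with $b_1(\psi)=1$. Since $b_{n!}\le b_\ell$ for $n\ge\ell$,
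$$\int_{m_0}^{2m_1}\DD_\psi(m)\,dm\le A\,b_\ell(\psi)^2\qquad\text{for all }\ell\text{ and all }0<m_0\le m_1.$$
By (a), this implies $\inf_\ell b_\ell(\psi)>0$. Steps 1 and 3 then give $\DD_\psi\ge\DD_{\psi_{\mathsf M}}$. By \eqref{log} the left side diverges as $m_0\to0$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{max} and continuity we may assume $\mu>0$. Define $g$ by
$$g\Big(\frac1{1+x^2}-\frac12\Big)=\max(|x|,1)-\frac2\pi x\arctan x.$$
The right side is analytic in $x^2$ for $|x|\le1$ and in $x^{-2}$ for $|x|\ge1$. So Theorem~\ref{t:fermi} applies to $g$. Moreover,
$$2x\arctan(x/\mu)=\mu\log(1+x^2/\mu^2)+\int_\mu^\infty\log(1+x^2/m^2)\,dm.$$
With \eqref{max} and Lemma~\ref{l:det} we obtain, for $\mu\le\min(\mu_1,1/\ell)$,
$$2\big(\Omega_\mu(\theta)-\Omega_\mu(\theta_\pi)\big)\ge\frac1\pi\int_\mu^\infty\DD(m)\,dm-C\mu\kappa^2b_\ell^2-C\mu\ell^4b^2,$$
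where $C$ depends only on $d$. Half of the first term is at least $cb^2$ by Theorem~\ref{t:sea}(a).

If $d\ge4$, take $\ell=1$ and recall that $\mu\kappa^2\to0$. If $d=3$, then $C\mu\kappa^2\le C'$. Choose $\ell$ and $m_0$ as in Theorem~\ref{t:sea}(b) with $A=2\pi C'$. For $\mu\le m_0$ the other half of the first term absorbs the second term. In both cases $\ell$ is now fixed, and the remaining errors are at most $cb^2/2$ for small $\mu$.
\end{proof}

\section{Applications}\label{anwen}

\subsection{Sums of eigenvalues}
Let $E_N(\theta)$ be the sum of the lowest $N$ eigenvalues of $K_\theta$ restricted to a cube $\Lambda$ of side $n$.

\begin{thm}
Let $d\ge3$. There are $\delta_0,c,C>0$ such that, for every magnetic potential on $\Lambda$ and all $N$ with $|N/n^d-\frac12|\le\delta_0$,
$$E_N(\theta)\ge E_N(\theta_\pi)+c\sum_{\text{plaquettes in }\Lambda}(1+\cos\Phi)-Cn^{d-1}.$$
\end{thm}
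\begin{proof}
The integrated density of states of $K_{\theta_\pi}$ is continuous, strictly increasing near $0$, and equal to $\frac12$ at $0$. So it takes the value $\rho=N/n^d$ at some $\mu$ with $|\mu|\le\mu_0$, and this $\mu$ maximizes $\mu\rho+\Omega_\mu(\theta_\pi)$.

Extend $\theta$ periodically. Deleting the edges between the translates of $\Lambda$ changes $K_\theta$ by $O(1/n)$ in $\|\cdot\|_1$. Hence it changes $\Omega$ by $O(1/n)$, uniformly in the chemical potential. Therefore $n^{-d}E_N(\theta)\ge\mu\rho+\Omega_\mu(\theta)-C/n$, and likewise $n^{-d}E_N(\theta_\pi)\le\mu\rho+\Omega_\mu(\theta_\pi)+C/n$. Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Positive temperature}
For $T>0$ let $\Omega_{T,\mu}(\theta)=-T\,\tau\log(1+e^{-(K_\theta-\mu)/T})$.

\begin{thm}
Let $d\ge3$. There are $\mu_0',c>0$ such that for all $T>0$, all $|\mu|\le\mu_0'$ and all periodic $\theta$,
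$$\Omega_{T,\mu}(\theta)\ge\Omega_{T,\mu}(\theta_\pi)+c(1+T)^{-3}b(\theta)^2.$$
\end{thm}
\begin{proof}
We have $\Omega_{T,\mu}=\int\Omega_{\mu'}\,\varrho_T(\mu'-\mu)\,d\mu'$ with $\varrho_T(x)=(4T)^{-1}\cosh^{-2}(x/2T)$. Split the integral by a smooth cutoff that is supported in $[-\mu_0,\mu_0]$ and equals $1$ on $[-\mu_0/2,\mu_0/2]$. Theorem~\ref{main} applies to the inner part. By \eqref{max}, the outer part is the trace of a smooth function of $D^2$. For $|\mu|\le\mu_0/4$ its $C^{N_1}$ norm tends to zero with $T$. So \eqref{smooth} proves the claim for $T\le T_0$, with some $T_0>0$.

For $T\ge T_0$ we use
$$2\Omega_{T,\mu}=-\mu-T\,\tau\log\big(2\cosh(D/T)+2\cosh(\mu/T)\big).$$
The product formula for $\cosh$, Lemma~\ref{l:det} and Theorem~\ref{t:sea}(a) give
$$\Omega_{T,0}(\theta)-\Omega_{T,0}(\theta_\pi)=T\sum_{k\ge0}\DD((2k+1)\pi T)\ge cT^{-3}b^2.$$
Traces of affine functions of $D^2$ do not depend on $\theta$. Thus, by \eqref{smooth}, switching on $\mu$ changes this difference by at most $C|\mu|T^{-4}b^2$, which is small enough for $|\mu|\le\mu_0'$.
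\end{proof}

\appendix
\section{Negative definite functions}

A real even function $\psi$ on a countable abelian group $\mathcal Z$ with $\psi(0)=0$ is called \emph{negative definite} if $\sum c_i\bar c_j\psi(z_i-z_j)\le0$ whenever $\sum c_i=0$.

\begin{thm}\label{nd}
Let $\psi$ be such a function.

\emph{(a)} For $t>0$, $e^{-t\psi}$ is the Fourier transform of a unique probability measure on the dual group $\hat{\mathcal Z}$.

\emph{(b)} There are a unique nonnegative quadratic form $q$ on $\mathcal Z$ and a unique symmetric measure $\nu$ on $\hat{\mathcal Z}\setminus\{1\}$ such that $\psi(z)=q(z)+\int(1-\operatorname{Re}\chi(z))\,d\nu(\chi)$.
\end{thm}

These are the theorems of Schoenberg and Bochner and the L\'evy-Khintchine formula, see \cite[\S\S7, 8 and 18]{BF}.

\end{document}
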